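\documentclass[10pt]{article}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{Def}{Definition}
\newtheorem{Th}{Theorem}
\newtheorem{Lemma}{Lemma}

\newenvironment{Proof}{\par\noindent\textsc{Proof: }}{\hfill$\Box$\par\medskip}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1.}\ }

\newcommand{\eq}{\simeq_\varepsilon}
\newcommand{\Pos}{\mathit{Pos}}
\newcommand{\Neg}{\mathit{Neg}}
\newcommand{\FTV}{\mathit{FTV}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\sto}{\rightsquigarrow}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\pair}[2]{\langle#1,#2\rangle}

\title{Curry-style type isomorphisms without games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
De Lataillade showed that eight equations generate the type isomorphisms of Curry-style system F with products. His proof constructs a game model of the calculus and then reduces the question to the Church-style case.

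\medskip

We prove the same theorem by a single induction on types, which reads the equations off the typings of two inverse terms. The argument rests on one observation: each quantified variable can be treated as a constant in one of the two typings. The only outside results we use are the normalisation of system F and the solvability of domain equations.
\end{abstract}

\section{Introduction}

\paragraph{Type isomorphisms.}
When a program can be converted from a type $A$ to a type $B$ and back without loss, and likewise from $B$, the two types are called isomorphic. One would like to recognise this from the types alone, by means of a list of equations. Such lists are known for the simply typed $\lambda$-calculus with products~\cite{BDL92} and for Church-style system F~\cite{DiC95}. Their validity is easy to check, and the work lies in showing that no equation is missing. The classical syntactic route passes through Dezani's description of the invertible untyped terms~\cite{Dez76}. De Lataillade developed a second route for polymorphic types, through game semantics~\cite{Lat07a,Lat07b}.

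\paragraph{Curry-style system F.}
The calculus we study is that of~\cite{Lat07b}, recalled in figure~\ref{fig}. Its terms carry no types, and $t=u$ means that $t$ and $u$ are convertible as untyped terms. Types are taken up to renaming of bound variables.

\begin{figure}[ht]
\centering
\fbox{\parbox{0.94\textwidth}{
\textbf{Grammars:}
\[
A::=X\mid\bot\mid A\to A\mid A\times A\mid\forall X.A
\qquad
t::=x\mid\lambda x.t\mid tt\mid\pair{t}{t}\mid\pi_1(t)\mid\pi_2(t)
\]
\textbf{Typing rules:}
\[
\frac{x:A\in\Gamma}{\Gamma\vdash x:A}\qquad
\frac{\Gamma,x:A\vdash t:B}{\Gamma\vdash\lambda x.t:A\to B}\qquad
\frac{\Gamma\vdash t:A\to B\quad\Gamma\vdash u:A}{\Gamma\vdash tu:B}\qquad
\frac{\Gamma\vdash t:A\quad\Gamma\vdash u:B}{\Gamma\vdash\pair{t}{u}:A\times B}
\]
\[
\frac{\Gamma\vdash t:A_1\times A_2}{\Gamma\vdash\pi_i(t):A_i}\qquad
\frac{\Gamma\vdash t:A}{\Gamma\vdash t:\forall X.A}\ (X\text{ not free in }\Gamma)\qquad
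\frac{\Gamma\vdash t:\forall X.A}{\Gamma\vdash t:A[B/X]}
\]
\textbf{Equalities:}
\[
(\lambda x.t)u=t[u/x]\qquad
\lambda x.tx=t\ \ (x\notin t)\qquad
\pi_i(\pair{t_1}{t_2})=t_i\qquad
\pair{\pi_1(t)}{\pi_2(t)}=t
\]
\textbf{Type isomorphism:} $A\cong B$ if there are terms $\vdash t:A\to B$ and $\vdash u:B\to A$ such that
\[
\lambda x.t(ux)=\lambda x.u(tx)=\lambda x.x.
\]
}}
\caption{The calculus}\label{fig}
\end{figure}

We write $\Pos(A)$ and $\Neg(A)$ for the sets of variables with a free occurrence in $A$ that lies to the left of an even, respectively odd, number of arrows above it. Their union is $\FTV(A)$. Put $\zero=\forall Y.Y$, and let $\eq$ be the least congruence on types that satisfies:
\begin{align*}
A\times B&\eq B\times A\\
A\times(B\times C)&\eq(A\times B)\times C\\
A\to(B\to C)&\eq(A\times B)\to C\\
A\to(B\times C)&\eq(A\to B)\times(A\to C)\\
\forall X.\forall Y.A&\eq\forall Y.\forall X.A\\
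A\to\forall X.B&\eq\forall X.(A\to B)&&\text{if }X\notin\FTV(A)\\
\forall X.(A\times B)&\eq(\forall X.A)\times(\forall X.B)\\
\forall X.A&\eq A[\zero/X]&&\text{if }X\notin\Neg(A)
\end{align*}
The main theorem of~\cite{Lat07b}, which we prove again as theorem~\ref{final}, is that $A\cong B$ if and only if $A\eq B$.

Two things make it difficult. First, instantiation can change the shape of a type: the invertible term $\lambda x.x$ has type $\zero\to B$ for every $B$. So the two typings of an isomorphism have to be used together. Second, surjective pairing destroys the confluence of untyped reduction~\cite{Klo80}, so one cannot simply assume that convertible terms have a common reduct.

\paragraph{The proof.}
The only earlier proof we know is the one in~\cite{Lat07b}. It introduces untyped and typed strategies, imposes a uniformity condition on each kind, and shows that these conditions survive composition. It then turns an isomorphism into a bijection between hyperforests and concludes with the Church-style result of~\cite{Lat07a}. Our proof uses none of this, nor the theorems of Dezani and Di Cosmo. We compare the head normal forms of the two inverse terms, find that their heads match, and repeat with their arguments.

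For simple types with arrows only, such a simultaneous descent was given by Altenkirch~\cite{Alt26}, and his is the closest argument to ours. Our inverse pairs with labelled parameters correspond to his matched pairs with head-free parameters. What we add is the treatment of implicit quantifiers. We colour each type variable according to the typing in which it is a constant. The colours show that instantiation contributes no extra argument or projection, and they show which quantifiers correspond and which can be eliminated. The elimination of positive variables already occurs in Tiuryn's axiomatisation of mutually coercible polymorphic types~\cite{Tiu95}, where the terms involved are expansions of the identity. We do not use his result.

In place of confluence we use a small model of the untyped terms, made of familiar parts. Terms are functions on infinite stacks, as in Streicher and Reus~\cite{SR98}. Projections commute with applications, as in the auxiliary calculus of St\o vring~\cite{Sto06}. Some elements just record their arguments, as variables do in normalisation by evaluation~\cite{BS91}. Types are never interpreted.

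\section{General definitions}

\subsection{Prime types}

An \textbf{atom} is a type variable or $\bot$. Atoms are denoted $\alpha,\beta,\gamma,\delta$. For a list $\vec A=A_1,\dots,A_n$, we abbreviate $A_1\to\dots\to A_n\to B$ to $\vec A\to B$. By the first and third equations, permuting $\vec A$ does not change this type up to $\eq$.

\begin{Def}[prime type]
A type is \textbf{prime} if it has the form $\forall\vec X.(\vec A\to\alpha)$, where the $A_k$ are prime and $\alpha$ is an atom. Both lists may be empty.
\end{Def}

\begin{Lemma}\label{prime}
Every type is equal, up to $\eq$, to a non-empty product of prime types.
\end{Lemma}

\begin{Proof}
By induction on the type. Atoms and products are immediate. For the other cases, use $\forall X.\prod_iP_i\eq\prod_i\forall X.P_i$ and $\prod_iP_i\to\prod_jQ_j\eq\prod_j(\vec P\to Q_j)$, and move the leading quantifiers of each $Q_j$ to the front with the sixth equation.
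\end{Proof}

\subsection{Spines}

\begin{Def}[spine]
A \textbf{spine} $E$ is a finite sequence whose entries are terms, called its arguments, or the symbols $\pi_1,\pi_2$. Its length is $|E|$. The term $tE$ is obtained by performing these applications and projections on $t$, from left to right. In a context $\Gamma$, the judgement $E:A\sto C$ is generated by the following rules, where $\epsilon$ is the empty spine:
\[
\frac{}{\epsilon:A\sto A}\qquad
\frac{\Gamma\vdash a:A\quad E:B\sto C}{aE:(A\to B)\sto C}\qquad
\frac{E:A_i\sto C}{\pi_iE:A_1\times A_2\sto C}\qquad
\frac{E:A[B/X]\sto C}{E:\forall X.A\sto C}
\]
\end{Def}

If $\Gamma\vdash t:A$ and $E:A\sto C$, then $\Gamma\vdash tE:C$. We write $A\doteq\gamma$ when $A$ is the atom $\gamma$ preceded by zero or more quantifiers, none of which binds it. There is at most one such $\gamma$, and the rules show:
\begin{equation}\label{rigid}
\text{if $A\doteq\gamma$ and $E:A\sto\delta$ with $\delta$ an atom, then $E=\epsilon$ and $\delta=\gamma$.}
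\end{equation}

Given a type variable $Z$, every type $A$ has a \textbf{probe}, which is a spine $G:A\sto\gamma$ ending at an atom. To build it, supply a new term variable at each arrow, take $\pi_1$ at each product, and instantiate each quantifier by $Z$. The variables supplied are added to the context. By construction,
\begin{equation}\label{probe}
\text{if the probe $G:A\sto\gamma$ is empty and $\gamma\neq Z$, then $A\doteq\gamma$.}
\end{equation}

Our first outside result is Girard's normalisation theorem~\cite{Gir72,GLT89}. It says that a well-typed term of Church-style system F with products reduces to a normal term of the same type, by contracting redexes of the forms $(\lambda x^A.t)u$, $(\Lambda X.t)\{A\}$ and $\pi_i(\pair{t_1}{t_2})$. (Primitive products are covered by the usual encoding, which simulates the projection steps.)

\begin{Lemma}\label{head}
If $\Gamma\vdash t:\gamma$ with $\gamma$ an atom, then $t=hE$ for some $h:A$ in $\Gamma$ and some spine $E:A\sto\gamma$.
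\end{Lemma}

\begin{Proof}
The typing derivation gives a Church-style term whose erasure is $t$. Normalise it, which preserves the erasure up to conversion. A normal term is an introduction, or a variable followed by eliminations. At an atomic type only the second form is possible. Erasing its types gives $hE$.
\end{Proof}

\section{The untyped model}

\subsection{Stacks}

Our second outside result is that a locally continuous functor of mixed variance, on pointed cpos and strict continuous maps, has a fixed point up to isomorphism~\cite{SP82}. So there is a pointed cpo $\DD$ with
\[
\DD\cong[\St\to\mathrm{lift}(\NN\times\St)],
\qquad\text{where}\qquad
\St=\DD^\NN\times\{\pi_1,\pi_2\}^\NN .
\]
Here $\NN$ and $\{\pi_1,\pi_2\}^\NN$ are discretely ordered, $\mathrm{lift}$ adds a least element, and the brackets denote continuous maps. We treat the isomorphism as an equality. An element of $\St$ is a \textbf{stack}: a stream of arguments together with a stream of projections.

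Pushing an argument gives $\DD\times\St\cong\St$, and pushing a projection gives $\St+\St\cong\St$. Hence $\DD\cong[\DD\to\DD]$ and $\DD\cong\DD\times\DD$. With the usual interpretation, each term has a value in $\DD$ once its free variables have values, and convertible terms have the same value.

We also allow spines whose arguments are elements of $\DD$. Let $E\cdot s$ be the stack $s$ with the arguments of $E$ prefixed to its first stream and the projections of $E$ prefixed to its second. Application and projection in $\DD$ are then described by
\[
(dE)(s)=d(E\cdot s).
\]

\subsection{Labels}

\begin{Def}[label]
An element $d\in\DD$ has \textbf{label} $\ell\in\NN$ if $d(s)\in\{\ell\}\times\St$ for every stack $s$. It is \textbf{labelled} if it has a label, which is then unique. We define $c_\ell\in\DD$ by $c_\ell(s)=(\ell,s)$.
\end{Def}

\begin{Lemma}\label{labels}
\begin{enumerate}
\item If $d$ has label $\ell$, so does $dE$. If $d\,e_1\dots e_n$ has label $\ell$ for all $e_1,\dots,e_n\in\DD$, so does $d$.
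\item If $c_\ell E=c_{\ell'}F$, then $\ell=\ell'$, the spines $E$ and $F$ have the same list of arguments, and $|E|=|F|$.
\end{enumerate}
\end{Lemma}

\begin{Proof}
The first part follows from $(dE)(s)=d(E\cdot s)$, since every stack begins with $n$ arguments. In the second part we have $(\ell,E\cdot s)=(\ell',F\cdot s)$ for all $s$. If one spine had fewer arguments than the other, an arbitrary entry of $s$ would equal a fixed argument of the other spine. This is impossible because $c_0\neq c_1$. So the lists of arguments have the same length and are equal. The same reasoning applies to the lists of projections.
\end{Proof}

\section{Inverse pairs}

Consider an isomorphism $(t,u)$ between $\forall X.A$ and $\forall Y.B$. In the typing of $t$, the variable $X$ is instantiated while $Y$ can be kept as a constant. In the typing of $u$ it is the other way round. We shall call $Y$ red and $X$ blue, and record the instantiations made by $t$ and $u$ in two substitutions $\sigma$ and $\tau$.

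\subsection{Colours and links}

\begin{Def}[frame]
A \textbf{frame} consists of a finite set of atoms, each coloured \textbf{red}, \textbf{blue} or both, and of two type substitutions $\sigma$ and $\tau$. The atom $\bot$ has both colours. We require that $\sigma$ fix the red atoms, that $\tau$ fix the blue atoms, and that both fix the uncoloured variables.

A red atom $\gamma$ and a blue atom $\delta$ are \textbf{linked} if $\delta\sigma\doteq\gamma$ and $\gamma\tau\doteq\delta$.
\end{Def}

An atom with both colours is linked to itself and to nothing else, and every atom belongs to at most one link. So we may define the \textbf{collapse} of the frame as the substitution $\theta$ which sends both members of a link to its red member, and each unlinked coloured variable to $\zero$.

\paragraph{Example:}
Typing the identity in both directions between $\forall X.(X\to X)$ and $\forall Y.(Y\to Y)$, we take $X\sigma=Y$ and $Y\tau=X$, so $X$ and $Y$ are linked. Typing it from $\forall X.((X\to\bot)\to\bot)$ to $(\zero\to\bot)\to\bot$, we take $X\sigma=\zero$, so $X$ is unlinked.

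\medskip

A variable is \textbf{fresh} for a frame if it is uncoloured and is not free in $\gamma\sigma$ or $\gamma\tau$ for any coloured $\gamma$. Let $\vec X$ and $\vec Y$ be disjoint lists of fresh variables. An \textbf{extension} of the frame by $(\vec X,\vec Y)$ colours $\vec X$ blue and $\vec Y$ red, redefines $\sigma$ on $\vec X$, and redefines $\tau$ on $\vec Y$, by arbitrary types. By freshness, no old atom is linked to a new one. Thus the old atoms keep their links and their images under the collapse, and each new link joins a variable of $\vec X$ to a variable of $\vec Y$.

\begin{Def}[inverse pair]
Fix a frame. Let $\vec P=P_1,\dots,P_m$ and $\vec Q=Q_1,\dots,Q_n$ be lists of prime types whose free variables are coloured, those free in both lists having both colours. Consider terms
\[
\Theta,\ \vec x:\vec P\sigma\vdash t_j:Q_j\sigma\quad(1\le j\le n),
\qquad\qquad
\Theta',\ \vec y:\vec Q\tau\vdash u_i:P_i\tau\quad(1\le i\le m),
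\]
in contexts with disjoint term variables. The variables of $\Theta$ and $\Theta'$ are the \textbf{parameters}. Once they have values, $\vec t$ defines a map $\DD^m\to\DD^n$ and $\vec u$ defines a map $\DD^n\to\DD^m$.

We say that $\vec t$ \textbf{cancels} $\vec u$ if $\vec t\circ\vec u$ is the identity for some assignment of labelled elements to the parameters. We call $(\vec t,\vec u)$ an \textbf{inverse pair} from $\vec P$ to $\vec Q$ if each of $\vec t$ and $\vec u$ cancels the other. The two assignments may differ.
\end{Def}

These definitions are symmetric under the exchange of $(\vec P,\vec t,\sigma,\text{red})$ with $(\vec Q,\vec u,\tau,\text{blue})$.

\subsection{Descent}

\begin{Lemma}\label{descent}
Suppose that there is an inverse pair from $\vec P$ to $\vec Q$ in some frame. Write
\[
P_i=\forall\vec X_i.(\vec A_i\to\alpha_i),\qquad Q_j=\forall\vec Y_j.(\vec B_j\to\beta_j),
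\]
with all the displayed bound variables distinct and fresh. Then there is a bijection between the indices $i$ and the indices $j$ such that, for each matched $(i,j)$, the following hold in some extension of the frame by $(\vec X_i,\vec Y_j)$:
\begin{enumerate}
\item[(a)] there is an inverse pair from $\vec B_j$ to $\vec A_i$;
\item[(b)] either $\alpha_i$ and $\beta_j$ are linked to each other, or both are unlinked, $\alpha_i$ is not red and $\beta_j$ is not blue.
\end{enumerate}
\end{Lemma}

\begin{Proof}
Regard all the $\vec X_i$ as blue and all the $\vec Y_j$ as red. Probes are taken with a type variable $Z$ that has no colour.

Give the parameters labelled values witnessing that $\vec t$ cancels $\vec u$, and let $N\in\NN$ be an upper bound for their labels. Give each $y_k$ the value $c_{N+k}$, and then give each $x_i$ the value of $u_i$. Under this valuation $t_j$ has the value $c_{N+j}$.

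\step{Heads}
For each $j$, take new variables $\vec z_j:\vec B_j\sigma$ and a probe $G_j:\beta_j\sigma\sto\gamma_j$. The term $t_j\vec z_jG_j$ has type $\gamma_j$, so by lemma~\ref{head} it is convertible to a variable $h$ followed by a typed spine. Give the value $c_0$ to $\vec z_j$ and to the variables of $G_j$. Then $t_j\vec z_jG_j$ has label $N+j$, while every variable of its context other than the $x_i$ has a label at most $N$. By lemma~\ref{labels}, $h$ must be some $x_i$. Put $f(j)=i$. A spine from $P_i\sigma$ to an atom has to instantiate $\vec X_i$ and supply all the arguments, so
\begin{equation}\label{teq}
t_j\,\vec z_j\,G_j=x_i\,\vec a_j\,E_j,
\qquad \vec a_j:\vec A_i\sigma_j,
\qquad E_j:\alpha_i\sigma_j\sto\gamma_j,
\end{equation}
where $\sigma_j$ is $\sigma$ redefined on $\vec X_i$. Symmetrically, for each $i$ take new variables $\vec w_i:\vec A_i\tau$ and a probe $H_i:\alpha_i\tau\sto\delta_i$. We obtain an index $k=g(i)$ with
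\begin{equation}\label{ueq}
u_i\,\vec w_i\,H_i=y_k\,\vec b_i\,F_i,
\qquad \vec b_i:\vec B_k\tau_i,
\qquad F_i:\beta_k\tau_i\sto\delta_i,
\end{equation}
where $\tau_i$ is $\tau$ redefined on $\vec Y_k$. The equalities in (\ref{teq}) and (\ref{ueq}) are conversions, so they hold under every valuation.

\step{The four spines are empty}
Fix $j$, let $i=f(j)$ and $k=g(i)$, and drop the indices on everything in (\ref{teq}) and (\ref{ueq}) except $t,u,x,y,\beta,\sigma,\tau$. By~(\ref{rigid}),
\[
\alpha\text{ red}\ \Rightarrow\ E=\epsilon\text{ and }\gamma=\alpha,
\qquad\qquad
\alpha\text{ blue}\ \Rightarrow\ H=\epsilon\text{ and }\delta=\alpha .
\]
One of $E$ and $H$ is therefore empty, and $EH=HE$. Extend our valuation by arbitrary values for $\vec z$ and the variables of $G$ and $H$, and then give $\vec w$ the values of $\vec a$. In $\DD$ we get
\begin{equation}\label{key}
c_{N+j}\,\vec z\,G\,H
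\;\overset{(\ref{teq})}{=}\;x_i\,\vec a\,E\,H
\;=\;u_i\,\vec w\,H\,E
\;\overset{(\ref{ueq})}{=}\;c_{N+k}\,\vec b\,F\,E .
\end{equation}
Lemma~\ref{labels} gives $k=j$. The lists $\vec z$ and $\vec b$ then both have the length of $\vec B_j$, so the same lemma gives
\begin{equation}\label{count}
\vec b=\vec z\ \text{ in }\DD,\qquad\qquad |G|+|H|=|E|+|F| .
\end{equation}
Write $\beta$ for $\beta_j=\beta_k$. By~(\ref{rigid}) again,
\[
\beta\text{ red}\ \Rightarrow\ G=\epsilon\text{ and }\gamma=\beta,
\qquad\qquad
\beta\text{ blue}\ \Rightarrow\ F=\epsilon\text{ and }\delta=\beta .
\]
If $\alpha$ and $\beta$ are both red then $\alpha=\gamma=\beta$, and if they are both blue then $\alpha=\delta=\beta$. In either event this atom is $\bot$ or is free in both $P_i$ and $Q_j$, so it has both colours. Only two cases remain:
\begin{enumerate}
\item[(I)] $\alpha$ is red and $\beta$ is blue, so that $E=F=\epsilon$, $\gamma=\alpha$ and $\delta=\beta$;
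\item[(II)] $\alpha$ is only blue and $\beta$ is only red, so that $G=H=\epsilon$, $\gamma=\beta$ and $\delta=\alpha$.
\end{enumerate}
In both cases (\ref{count}) shows that $E$, $F$, $G$ and $H$ are all empty.

We have also shown that $g\circ f$ is the identity. By symmetry so is $f\circ g$, and $f$ is the required bijection. For matched $(i,j)$ we use the extension whose substitutions are $\sigma_j$ and $\tau_i$.

\step{Proof of (a)}
Since the probes are empty, we have typings
\[
\Theta,\ \vec x:\vec P\sigma,\ \vec z:\vec B_j\sigma_j\vdash\vec a:\vec A_i\sigma_j,
\qquad\qquad
\Theta',\ \vec y:\vec Q\tau,\ \vec w:\vec A_i\tau_i\vdash\vec b:\vec B_j\tau_i .
\]
A variable free in both $\vec A_i$ and $\vec B_j$ is free in both $P_i$ and $Q_j$, so it has both colours. Add $\vec x$ and $\vec y$ to the parameters. Under our valuation the $y_k$ are labelled. So is every $x_{i'}$, by lemma~\ref{labels}: its value is that of $u_{i'}$, and (\ref{ueq}) now says that $u_{i'}\vec w_{i'}=y_{g(i')}\vec b_{i'}$ for all values of $\vec w_{i'}$. As the values of $\vec z$ were arbitrary, the first half of~(\ref{count}) says that $\vec b$ cancels $\vec a$. By symmetry $\vec a$ cancels $\vec b$.

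\step{Proof of (b)}
In case (I), the empty probes $G$ and $H$ end at $\alpha$ and $\beta$. By~(\ref{probe}) we have $\beta\sigma_j=\beta\sigma\doteq\alpha$ and $\alpha\tau_i=\alpha\tau\doteq\beta$, so $\alpha$ and $\beta$ are linked. In case (II) we have $E:\alpha\sigma_j\sto\beta$ and $F:\beta\tau_i\sto\alpha$. If $\alpha$ is linked to an atom $\beta'$, then $\alpha\sigma_j\doteq\beta'$, and $\beta'=\beta$ by~(\ref{rigid}). In the same way $\beta$ can be linked only to $\alpha$.
\end{Proof}

\section{Type isomorphisms}

\subsection{From inverse pairs to equations}

We now iterate the descent. The second clause below is what allows us to remove the unlinked quantifiers.

\begin{Th}\label{main}
Suppose that there is an inverse pair from $\vec P$ to $\vec Q$ in a frame with collapse $\theta$. Then there is a bijection between the two lists such that, whenever $P$ is matched with $Q$:
\begin{enumerate}
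\item[(i)] $P\theta\eq Q\theta$;
\item[(ii)] the blue variables of $\Pos(P\to Q)$ and the red variables of $\Neg(P\to Q)$ are linked.
\end{enumerate}
\end{Th}

\begin{Proof}
We use induction on the total size of $\vec P$ and $\vec Q$. Take the bijection of lemma~\ref{descent}, and consider matched types $P=\forall\vec X.P^\circ$ and $Q=\forall\vec Y.Q^\circ$, with $P^\circ=\vec A\to\alpha$ and $Q^\circ=\vec B\to\beta$. Let $\theta'$ be the collapse of the extended frame. By (a), the induction hypothesis matches the types $B$ of $\vec B$ with the types $A$ of $\vec A$, so that $B\theta'\eq A\theta'$ and (ii) holds for $B\to A$. By (b), $\alpha\theta'=\beta\theta'$. Permuting arguments, we obtain
\begin{equation}\label{bodies}
P^\circ\theta'\eq Q^\circ\theta'.
\end{equation}

A variable of $\Pos(P^\circ\to Q^\circ)$ is $\beta$ or lies in $\Pos(B\to A)$ for some matched $B$ and $A$. A variable of $\Neg(P^\circ\to Q^\circ)$ is $\alpha$ or lies in some such $\Neg(B\to A)$. By (b), $\beta$ is linked if it is blue, and $\alpha$ is linked if it is red. So (ii) holds for $P^\circ\to Q^\circ$ in the extended frame. The old atoms have the same links in both frames, which gives (ii) for $P\to Q$.

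It also follows that no unlinked variable of $\vec X$ lies in $\Neg(P^\circ)$, because $\vec X$ is blue and $\Neg(P^\circ)\subseteq\Pos(P^\circ\to Q^\circ)$. Likewise no unlinked variable of $\vec Y$ lies in $\Neg(Q^\circ)$. In $P\theta=\forall\vec X.(P^\circ\theta)$ and $Q\theta=\forall\vec Y.(Q^\circ\theta)$, the last equation of $\eq$ therefore lets us delete the unlinked quantifiers and replace their variables by $\zero$. The links match the remaining variables of $\vec X$ bijectively with the remaining variables $\vec Y_0$ of $\vec Y$. Renaming the former to the latter and reordering the quantifiers, we get
\[
P\theta\;\eq\;\forall\vec Y_0.(P^\circ\theta')\;\overset{(\ref{bodies})}{\eq}\;\forall\vec Y_0.(Q^\circ\theta')\;\eq\;Q\theta .
\]
\end{Proof}

\subsection{The characterisation}

It remains to check that the equations are valid, and to start the induction.

\begin{Lemma}\label{sound}
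If $A\eq B$ then $A\cong B$.
\end{Lemma}

\begin{Proof}
The relation $\cong$ is clearly an equivalence. From closed terms $t:A\to B$ and $t':A'\to B'$ we can form
\begin{align*}
\lambda f.\lambda x.t'(f(tx))&:(B\to A')\to(A\to B'),\\
\lambda p.\pair{t(\pi_1(p))}{t'(\pi_2(p))}&:A\times A'\to B\times B',\\
\lambda x.tx&:(\forall X.A)\to(\forall X.B).
\end{align*}
Up to conversion these constructions preserve identities and composition, so $\cong$ is a congruence. The first four equations are witnessed by the usual simply typed terms. The fifth, sixth and seventh are witnessed, in both directions, by $\lambda x.x$, by $\lambda f.\lambda x.fx$ and by $\lambda p.\pair{\pi_1(p)}{\pi_2(p)}$ respectively.

For the last equation, write $A\le B$ if some closed term of type $A\to B$ is convertible to $\lambda x.x$. This relation is reflexive and $\zero\le X$. By the three constructions above, $\times$ and $\forall$ are monotone for $\le$, and $\to$ is antitone on the left and monotone on the right. A simultaneous induction on $A$ now gives $A[\zero/X]\le A$ if $X\notin\Neg(A)$, and $A\le A[\zero/X]$ if $X\notin\Pos(A)$. In the first case we may generalise over $X$, which is not free in $A[\zero/X]$, and obtain $A[\zero/X]\le\forall X.A$. Conversely $\forall X.A\le A[\zero/X]$ by instantiation. Both witnesses are convertible to the identity, so they are inverse.
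\end{Proof}

\begin{Th}[de Lataillade]\label{final}
For all types $A$ and $B$ of Curry-style system F, $A\cong B$ if and only if $A\eq B$.
\end{Th}

\begin{Proof}
One direction is lemma~\ref{sound}. For the other, let $(t,u)$ be an isomorphism between $A$ and $B$. By lemmas~\ref{prime} and~\ref{sound} we may assume that $A=\prod_iP_i$ and $B=\prod_jQ_j$ are products of prime types. Let $t_j$ be the $j$-th component of $t\langle x_1,\dots,x_m\rangle$, and $u_i$ the $i$-th component of $u\langle y_1,\dots,y_n\rangle$, where tuples are nested pairs. By surjective pairing, $t_j[\vec u/\vec x]=y_j$ and $u_i[\vec t/\vec y]=x_i$.

Give both colours to $\bot$ and to the free variables of $A$ and $B$, and let $\sigma$ and $\tau$ be the identity. In this frame $(\vec t,\vec u)$ is an inverse pair from $\vec P$ to $\vec Q$ with no parameters. Every coloured atom is linked to itself, so the collapse is the identity. By theorem~\ref{main}, the $P_i$ and the $Q_j$ agree up to $\eq$ and a permutation. Hence $A\eq B$.
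\end{Proof}

\section*{Conclusion}

The completeness of the eight equations comes down to the computation~(\ref{key}). It shows that the extra eliminations introduced by instantiation must balance, and the colours show that one side of the balance is zero. Quantifiers then either correspond through a link, or bind a variable with no negative occurrence. This second alternative is the source of the equation specific to the Curry style.

The proof uses the two inverse equations only through their truth in $\DD$. So the same types remain isomorphic, and no others become so, if conversion is enlarged by any equations valid in $\DD$, for instance $\pi_i(t)\,u=\pi_i(t\,u)$. We have not addressed the two extensions proposed in~\cite{Lat07b}, a terminal type and parametric equality.

\end{document}
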